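# Global Miura-reciprocal transformation and blow-up thresholds for the reciprocal KdV and mKdV hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albares and Estévez linked the reciprocal mKdV equation (RmKdV) to the reciprocal KdV equation (RKdV) by a local change of variables, the Miura-reciprocal transformation. We extend it to every flow of the two hierarchies and prove that it is a bijection onto the positive solutions of RKdV, periodic or asymptotically constant. We then determine when it survives for all time. For each hierarchy there is an explicit spectral invariant of the datum. If it is positive, all flows are global and it is their exact lower bound. If it is negative, some flow blows up. The thresholds are also sharp for the original third-order equations.

## 1. Introduction

A reciprocal transformation uses a conservation law to define a new space variable [2]. It is a change of coordinates only while the conserved density does not vanish, and dispersive equations need not preserve the sign of a density.

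Starting from mKdV and KdV, Albares and Estévez [1] obtained the equations RmKdV and RKdV,

$$U_t+[U^3(U_{zz}-U)]_z=0,\qquad M_t+[M^3(M_{yy}-1)]_y=0. \tag{1}$$

Their main theorem states that

$$M=U(U+\sigma U_z),\qquad dy=(U+\sigma U_z)\,dz+(W+\sigma W_z)\,dt,\qquad \sigma=\pm1, \tag{2}$$

with $W=U^4-U^3U_{zz}$, maps the first equation to the second. Equations of this type occur in the classification of Fujimoto and Watanabe [3], and Sakovich [4] studied their links to KdV. A general formal theory of Miura-reciprocal transformations is given in [5]. These results are local. They do not say which solutions $M$ are reached by (2), or whether (2) remains a change of coordinates as time passes.

We answer both questions for the complete hierarchies. Let $E_0$ be the bottom of the spectrum of the associated Schrödinger operator. Let $\theta(\lambda)=\arcsin|R|$ on the continuous spectrum, where $R$ is the reflection coefficient (zero for periodic potentials), and let $\theta=\pi/2$ elsewhere. Define

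$$\Theta_M=E_0-\frac2\pi\int_{E_0}^\infty\theta(\lambda)\,d\lambda,\qquad 
\Theta_U=\sqrt{E_0}-\frac2\pi\int_{\sqrt{E_0}}^\infty\theta(\zeta^2)\,d\zeta. \tag{3}$$

Our main result, Theorem 5.1, holds for every positive smooth datum that is periodic or a Schwartz perturbation of a constant. *All RKdV flows are global with a common positive lower bound if and only if $\Theta_M>0$, and the best bound is then $\Theta_M$. The same holds for RmKdV with $\Theta_U$.*

The closest earlier work concerns pointwise bounds on potentials. For periodic KdV potentials, the bound $m\ge\Theta_M$ follows from the classical trace formula [6]. On the line, it is essentially contained in the trace formula of Gesztesy and Simon [7] and the estimates of the xi function by $|R|$ in [8, 9]. For finite-gap solutions, amplitude bounds in terms of gap lengths are due to Bertola and Tovbis [10] for NLS and KdV, and to Wright [11] for mKdV. We do not claim these cases of the inequalities as new. The new points are the lower bound for mKdV with radiation or infinitely many gaps, the exactness of both bounds on the orbit of every datum, and the resulting global theory of (1) and (2).

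Section 2 introduces the reciprocal hierarchies, and Section 3 inverts the Miura-reciprocal transformation. Section 4 derives the lower bounds, and Section 5 proves that they are exact. Section 6 returns to the third-order equations.

## 2. Reciprocal transformations for the hierarchies and their spectral problems

Let $\mathcal X$ be the set of smooth real functions that are periodic (the *periodic case*) or a constant plus a Schwartz function (the *line case*). We write $\langle f\rangle$ for the mean over a period or the limit at infinity, and call $f$ *positive* if $\inf f>0$. A *solution* is a smooth curve in $C^\infty(\mathbb R/\ell\mathbb Z)$ or in $c+\mathcal S(\mathbb R)$, defined on an interval containing $t=0$.

### 2.1. The KdV and mKdV hierarchies

We use the Lenard recursion [20]

$$J_{-1}=\tfrac12,\qquad \partial_xJ_n=(-\partial_x^3+4m\partial_x+2m_x)J_{n-1},$$

and its modified version

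$$S_0=u,\qquad \partial_xQ_n=2u\,\partial_xS_n,\qquad S_{n+1}=2uQ_n-\partial_x^2S_n.$$

For $n\ge0$ these are differential polynomials without constant term. If $m=u^2+\sigma u_x$, then

$$-\partial_x^3+4m\partial_x+2m_x=(2u+\sigma\partial_x)\,\partial_x\,(2u-\sigma\partial_x).$$

Induction gives $S_n=(2u-\sigma\partial_x)J_{n-1}$ and $J_n=Q_n+\sigma\partial_xS_n$.

For a finite real sequence $p=(p_n)_{n\ge0}$, put $J=\sum p_nJ_n$, $S=\sum p_nS_n$ and $Q=\sum p_nQ_n$. The flows $\mathrm{KdV}_p$ and $\mathrm{mKdV}_p$ are $m_t=J_x$ and $u_t=S_x$. The choice $p=(0,1)$ gives KdV and mKdV. For $m=u^2+\sigma u_x$ we have

$$J=Q+\sigma S_x,\qquad m_t-J_x=(2u+\sigma\partial_x)(u_t-S_x). \tag{4}$$

With $L=-\partial_x^2+m$, the Lax pair of $\mathrm{KdV}_p$ is

$$L\psi=\lambda\psi,\qquad \psi_t=F\psi_x-\tfrac12F_x\psi,\qquad F=2\sum_np_n\sum_{j=0}^n(4\lambda)^{n-j}J_{j-1}. \tag{5}$$

For fixed $m$ and $x$, the map $p\mapsto F$ is triangular. Hence $F$ can be any real polynomial in $\lambda$.

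### 2.2. The reciprocal hierarchies

For positive solutions, define $U(z,t)=u(x,t)$ and $M(y,t)=m(x,t)$ by

$$dz=u\,dx+S\,dt,\qquad dy=m\,dx+J\,dt,\qquad z(0,0)=y(0,0)=0. \tag{6}$$

Substituting $\partial_x=U\partial_z$ and $\partial_x=M\partial_y$ gives the flows $\mathrm{RmKdV}_p$ and $\mathrm{RKdV}_p$:

$$U_t=US_z-SU_z=W_z,\quad W=Q-US,\qquad\qquad M_t=MJ_y-JM_y. \tag{7}$$

For $p=(0,1)$ these are the equations (1), with the same $W$. The operator $L$ becomes $-M\partial_yM\partial_y+M$ on $L^2(dy/M)$, which is the spectral problem of RKdV found in [1].

Conversely, let $M$ be a positive solution. The form $dx=(dy-J\,dt)/M$ is closed, and $x(\cdot,t)$ is a diffeomorphism of $\mathbb R$. In the periodic case, its increment over a period is independent of $y$ and $t$. In the line case, $x_y$ and $x_t$ are constants plus Schwartz functions. So $m$ is a positive solution of $\mathrm{KdV}_p$. The same argument applies to $U$. Thus both maps (6) are bijections between positive solutions.

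### 2.3. Spectral data

We use the following classical facts [6, 12–15].

**Flows.** For every datum in $\mathcal X$, $\mathrm{KdV}_p$ has a unique solution, and it is global. The flows commute and preserve the spectrum of $L$. In the periodic case they are continuous in $C^\infty$. The *orbit* of $m$ is the set of its images under all the flows, which include the translations.

**Scattering.** In the line case write $m=c+q$ and $\lambda=c+k^2$. The Jost solutions $f_\pm\sim e^{\pm ikx}$, $x\to\pm\infty$, satisfy

$$Tf_-=\overline{f_+}+Rf_+,\qquad |T|^2+|R|^2=1. \tag{8}$$

Here $R\in\mathcal S$, $R(-k)=\overline{R(k)}$, and $|R|<1$ for $k\neq0$. There are finitely many eigenvalues $c-\kappa_j^2$, with norming constants $\gamma_j=\|f_+(\cdot,i\kappa_j)\|^{-2}$. The data $(R,\kappa_j,\gamma_j)$ determine $q$. At time one, $\mathrm{KdV}_p$ acts by

$$R\mapsto Re^{2ikP(k^2)},\qquad \gamma_j\mapsto\gamma_je^{-2\kappa_jP(-\kappa_j^2)}. \tag{9}$$

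Here $P(k^2)$ is the value of $F$ at $m\equiv c$, so $P$ is an arbitrary real polynomial.

**Weyl functions.** Let $\psi_\pm$ be the solutions of $L\psi=\lambda\psi$ that are square integrable at $\pm\infty$. Put $w_\pm(\lambda)=\pm\psi_\pm'/\psi_\pm$ at $x=0$. These are Herglotz functions, that is, analytic maps of the upper half-plane into itself. They are analytic off $[E_0,\infty)$. Writing $\hat m=m|_{x=0}$, we have

$$w_\pm(-\eta^2)=-\eta-\frac{\hat m}{2\eta}+o(\eta^{-1}),\qquad\eta\to+\infty. \tag{10}$$

The diagonal Green function $G=-1/(w_++w_-)$ is Herglotz and is positive on $(-\infty,E_0)$.

For almost every $\lambda>E_0$, the boundary values satisfy

$$|w_++\overline{w_-}|=\sin\theta(\lambda)\,|w_++w_-|. \tag{11}$$

Indeed, $w_\pm$ are real off the spectrum, and $w_-=-\overline{w_+}$ on periodic bands. On the line, (11) follows by taking the Wronskians of (8) with $f_+$ and $\overline{f_+}$.

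The integrals (3) converge and are conserved by all flows. In the periodic case, with gaps $(\lambda_{2n-1},\lambda_{2n})$,

$$\Theta_M=E_0-\sum_n(\lambda_{2n}-\lambda_{2n-1}),\qquad \Theta_U=\sqrt{E_0}-\sum_n\big(\sqrt{\lambda_{2n}}-\sqrt{\lambda_{2n-1}}\big).$$

In the line case let $\kappa=\max\kappa_j$, with $\kappa=0$ if there are no eigenvalues. Then

$$\begin{aligned}\Theta_M&=c-2\kappa^2-\frac4\pi\int_0^\infty k\arcsin|R|\,dk,\\ 
\Theta_U&=2\sqrt{c-\kappa^2}-\sqrt c-\frac2\pi\int_0^\infty\frac{k\arcsin|R|}{\sqrt{c+k^2}}\,dk.\end{aligned} \tag{12}$$

## 3. Global Miura-reciprocal transformations between RKdV and RmKdV

We first invert the Miura map by the commutation method [16]. If $f\in\mathcal X$ and $\langle f\rangle>0$, then $\int_{x'}^xf=\langle f\rangle(x-x')+O(1)$. So $f\pm\partial_x$ annihilates no nonzero bounded function, and it has an inverse with exponentially decaying kernel.

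Let $u\in\mathcal X$ with $\langle u\rangle>0$, and let $m=u^2+\sigma u_x$. Then $L=\mathcal A^*\mathcal A$ with $\mathcal A=\partial_x-\sigma u$ invertible, so $E_0>0$. Two such preimages $u_1,u_2$ of $m$ coincide, since $u_1+u_2+\sigma\partial_x$ annihilates their difference.

Conversely, let $m\in\mathcal X$ with $E_0>0$. At $\lambda=0$ the solutions $\psi_\pm$ have no zeros, and

$$u=\sigma\,\psi_{-\sigma}'/\psi_{-\sigma} \tag{13}$$

solves $u^2+\sigma u_x=m$. In the periodic case, Floquet theory shows that $u$ is periodic with positive mean. In the line case, $u\to b=\sqrt c$ at both ends, since $0$ is below the spectrum. The equation $(u+b+\sigma\partial_x)(u-b)=q$ is solved by an exponentially decaying kernel, so $u-b\in\mathcal S$.

The derivative $2u+\sigma\partial_x$ of the Miura map is invertible between the periodic or polynomially weighted Sobolev spaces $H^{s+1}$ and $H^s$. Hence $u$ depends smoothly on $m$. By (4), $u$ solves $\mathrm{mKdV}_p$ exactly when $m$ solves $\mathrm{KdV}_p$. In particular, $\mathrm{mKdV}_p$ has unique global solutions when $\langle u\rangle>0$.

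The potentials $m=u^2-u_x$ and $\tilde m=u^2+u_x$ give $\mathcal A^*\mathcal A$ and $\mathcal A\mathcal A^*$, so they have the same spectrum. On the line, $\tilde f_\pm=(\partial_x+u)f_\pm/(b\pm ik)$, which yields

$$\tilde T=T,\qquad \tilde R=\frac{b+ik}{b-ik}\,R,\qquad\tilde\gamma_j=\frac{b-\kappa_j}{b+\kappa_j}\,\gamma_j. \tag{14}$$

Thus the quantities (3) attached to $u$ do not depend on $\sigma$.

Now suppose that $m$ is positive. Then $E_0>0$. At $\lambda=0$ the positive solutions $\psi_\pm$ are strictly convex and decay at $\pm\infty$, so (13) is positive. Eliminating $dx$ from (6) gives

$$dy=(U+\sigma U_z)\,dz+[J-(U+\sigma U_z)S]\,dt.$$

By (4) and (7), the bracket equals $Q-US+\sigma(US_z-SU_z)=W+\sigma W_z$. So (2) is a composition of the three bijections above.

Finally, suppose that $m$ first loses positivity at a finite time $t_*$. If $M_y=m_x/m$ stayed bounded along a sequence $t\to t_*$, we would have $|m_x|\le Cm$ at $t_*$. Since $m(\cdot,t_*)$ has a zero, it would vanish identically. This contradicts the conservation of $\langle m\rangle$. The same argument applies to $u$. We have proved the following.

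**Theorem 3.1.** *Fix a flow $p$ and a sign $\sigma$.*

1. *On any time interval containing $0$, the transformation (2), with $W=Q-US$ and $y(0,0)=0$, is a bijection from the positive solutions of $\mathrm{RmKdV}_p$ with $U+\sigma U_z>0$ onto all positive solutions of $\mathrm{RKdV}_p$. Its inverse is given by (6) and (13).*
2. *For each positive datum in $\mathcal X$, $\mathrm{RKdV}_p$ has a unique maximal positive solution. It exists exactly as long as $m$ stays positive. At a finite endpoint it blows up: $\inf M\to0$ and $\sup|M_y|\to\infty$. The same holds for $\mathrm{RmKdV}_p$, with $u$, $U$ and $U_z$.*

## 4. Lower bounds from the spectral problems

Let $X,Y$ lie in the closed upper half-plane, with $X+Y\ne0$ and $|X+\overline Y|=\sin\theta\,|X+Y|$. Since $\operatorname{Re}(X+Y)=\operatorname{Re}(X+\overline Y)$,

$$\left|\arg\frac{-1}{X+Y}-\frac\pi2\right|\le\theta. \tag{15}$$

We combine this with the exponential representation, which recovers a Herglotz function from its boundary argument up to a positive factor.

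### 4.1. Spectral problem of KdV

This part follows [7–9]. Put $\alpha(\lambda)=\arg G(\lambda+i0)-\pi/2$ for $\lambda>E_0$. By (11) and (15), $|\alpha|\le\theta$. The exponential representation reads

$$G(\lambda)=\frac1{2\sqrt{E_0-\lambda}}\exp\left(\frac1\pi\int_{E_0}^\infty\frac{\alpha(s)}{s-\lambda}\,ds\right).$$

Comparison with (10) gives

$$\hat m=E_0-\frac2\pi\int_{E_0}^\infty\alpha\,d\lambda\ \ge\ \Theta_M. \tag{16}$$

### 4.2. Spectral problem of mKdV

Let $\langle u\rangle>0$, $m=u^2-u_x$ and $\zeta_0=\sqrt{E_0}$. By (13), $\hat u:=u|_{x=0}=-w_+(0)$. For $\operatorname{Im}\zeta>0$ define

$$D_\pm(\zeta)=\frac{w_\pm(\zeta^2)\pm\hat u}{\zeta},\qquad g=\frac{(D_+-1)(D_-+1)}{D_++D_-}.$$

If $\rho_\pm$ are the representing measures of $w_\pm$, then

$$D_+=\int\frac{\zeta}{s-\zeta^2}\frac{d\rho_+(s)}s,\qquad D_-=-\frac1{G(0)\,\zeta}+\int\frac{\zeta}{s-\zeta^2}\frac{d\rho_-(s)}s.$$

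Since $2\zeta/(s-\zeta^2)=(\sqrt s-\zeta)^{-1}+(-\sqrt s-\zeta)^{-1}$, both functions are Herglotz. So is $g=-1/(X+Y)$, where $X=1/(1-D_+)$ and $Y=-1/(1+D_-)$. On the real axis,

$$\frac{|X+\overline Y|}{|X+Y|}=\frac{|D_++\overline{D_-}|}{|D_++D_-|}=\frac{|w_++\overline{w_-}|}{|w_++w_-|}.$$

Thus $\beta(s)=\arg g(s+i0)-\pi/2$ satisfies $|\beta(s)|\le\theta(s^2)$ for $|s|>\zeta_0$.

On $(-\zeta_0,\zeta_0)$ the function $g$ is real and analytic. Away from $0$ this follows from $D_++D_-=-1/(\zeta G(\zeta^2))\ne0$. At $0$, $D_+$ vanishes and $D_-$ has a pole, so $g(0)=-1$. Being Herglotz, $g$ increases on this interval. Hence

$$\beta=\pi/2\quad\text{on }(-\zeta_0,0]\text{ and near }0. \tag{17}$$

By (10), $D_\pm=i\pm\hat u/\zeta+O(\zeta^{-2})$ as $\zeta\to i\infty$, so $g=i(1-\hat u/\zeta)+O(\zeta^{-2})$. Therefore

$$g(\zeta)=i\exp\left(\frac1\pi\int_{\mathbb R}\frac{\beta(s)}{s-\zeta}\,ds\right),\qquad \hat u=\frac1\pi\int_{\mathbb R}\beta\,ds. \tag{18}$$

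This is a trace formula of Dirac type (compare [17]). It does not give the desired bound by itself, because $\beta$ may equal $-\pi/2$ on part of $(0,\zeta_0)$. We compensate for this with the relation $|g(0)|=1$, which says that

$$\mathrm{p.v.}\int_{\mathbb R}\frac{\beta(s)}s\,ds=0.$$

Define the even function

$$\beta_*(s)=\pi/2\quad(|s|<\zeta_0),\qquad\beta_*(s)=-\theta(s^2)\quad(|s|>\zeta_0).$$

Its integral is $\pi\Theta_U$, and $\mathrm{p.v.}\int\beta_*/s\,ds=0$. Combining these identities,

$$\hat u-\Theta_U=\frac1\pi\int_{\mathbb R}(\beta-\beta_*)\Big(1-\frac{\zeta_0}s\Big)ds\ \ge\ 0. \tag{19}$$

Indeed, both factors are nonnegative for $|s|>\zeta_0$, and both are nonpositive on $(0,\zeta_0)$. On $(-\zeta_0,0)$ the first factor vanishes by (17).

Since $\Theta_M$ and $\Theta_U$ are conserved, (16) and (19) hold at every point for every element of the orbit.

## 5. Exact thresholds for the reciprocal hierarchies

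We now show that every orbit comes arbitrarily close to equality in (16) and (19).

### 5.1. Periodic data

Write the monodromy matrix at $x=0$, acting on $(\psi,\psi')$, as

$$\mathsf M(\lambda)=\begin{pmatrix}\Delta+\delta&B\\C&\Delta-\delta\end{pmatrix},\qquad\Delta^2-\delta^2-BC=1.$$

We recall the description of the isospectral set [6, 12]. The closure of the $n$th open gap contains exactly one zero $\mu_n$ of $B$, and it is simple. Put $\delta_n=\delta(\mu_n)$. The points $(\mu_n,\delta_n)$ define a homeomorphism from the isospectral set, with its $C^\infty$ topology, onto the product of the ovals $\delta_n^2=\Delta(\mu_n)^2-1$.

The function $G$ is imaginary on the bands, negative on $(\lambda_{2n-1},\mu_n)$ and positive on $(\mu_n,\lambda_{2n})$. An interior $\mu_n$ is a pole of exactly one of $w_\pm$, selected by the sign of $\delta_n$. There are no other poles in the gaps.

**Every orbit is dense in its isospectral set.** By (5), $\mathsf M_t=[V,\mathsf M]$, where $V$ is traceless with upper right entry $F$. At a zero of $B$ this gives $B_t=-2F\delta$ and $\delta_t=FC$. Using the $\lambda$-derivative of $\det\mathsf M=1$, we obtain the Dubrovin equations

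$$\frac d{dt}(\mu_n,\delta_n)=\frac{2F(\mu_n)}{B'(\mu_n)}\,\big(\delta_n,\ \Delta(\mu_n)\Delta'(\mu_n)\big).$$

The last vector never vanishes, because the edges of an open gap are simple zeros of $\Delta^2-1$.

The closure $K$ of the orbit is compact and invariant. Fix an isospectral target and finitely many open gaps. Minimize over $K$ the sum of the arc-length distances to the target on these ovals.

Suppose that the $n$th distance is positive at a minimizer. Choose $p$ so that, at this minimizer, $F(\mu_n)=1$ and $F$ vanishes at the other selected $\mu_j$. Among the selected points, only the $n$th moves to first order. The sum then decreases in one time direction, a contradiction. So the minimum is zero for every finite selection, and the target lies in $K$ by compactness.

**An extremal potential for KdV.** Take $\mu_n=\lambda_{2n}$ for all $n$. Then $\alpha=\theta$, and $\hat m=\Theta_M$.

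**An extremal potential for mKdV.** Define $g_*$ by (18) with $\beta_*$ in place of $\beta$, and put $D=(1+g_*)/(1-g_*)$. Both functions are Herglotz. Since $\beta_*$ is even, $D(-\bar\zeta)=-\overline{D(\zeta)}$. The representing measures of $D$ and $-1/D$ are therefore symmetric, and

$$v_+=\zeta D-\Theta_U,\qquad v_-=-\zeta/D+\Theta_U$$

are Herglotz functions of $\lambda=\zeta^2$. From $D=i+\Theta_U/\zeta+O(\zeta^{-2})$ we get $v_\pm=i\zeta+O(\zeta^{-1})$ as $\zeta\to i\infty$.

The boundary values follow from those of $\beta_*$:

- On the bands, $g_*$ is imaginary. Hence $|D|=1$ and $v_-=-\overline{v_+}$.
- On $(-\zeta_0,\zeta_0)$, $g_*$ increases from $-\infty$ to $0$, with $g_*(0)=-1$. Hence $v_\pm$ are analytic below $E_0$, and $v_+(0)=-\Theta_U$.
- On $(\sqrt{\lambda_{2n-1}},\sqrt{\lambda_{2n}})$, $g_*$ increases from $0$ to $\infty$. It equals $1$ at a single point $\sqrt{\mu_n^*}$. Hence $v_+$ has a pole at $\mu_n^*$, and $v_-$ is analytic in the gap.

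Take the isospectral potential whose $w_+$ has a pole at every $\mu_n^*$. Its Green function and

$$-\frac1{v_++v_-}=\frac{g_*-1/g_*}{4\zeta}$$

have the same boundary argument and the same leading asymptotics. So $w_++w_-=v_++v_-$.

This sum is locally bounded near the spectrum. Hence the measures of $w_-$ and $v_-$ have no singular part there. Both measures vanish off the spectrum, and on the bands both have half the density of the sum. Thus $w_--v_-$ is affine in $\lambda$. It tends to $0$ as $\lambda\to-\infty$, so it vanishes. Therefore $w_+=v_+$ and $\hat u=-v_+(0)=\Theta_U$.

Density and continuity now prove that both bounds are exact in the periodic case.

### 5.2. Asymptotically constant data

We construct nearly extremal potentials $m^*=c+q^*$ and show that the orbit of $m$ approaches them.

By inverse scattering [13, 14], any $R^*\in C_c^\infty(\mathbb R\setminus\{0\})$ with $R^*(-k)=\overline{R^*(k)}$ and $|R^*|<1$ is the reflection coefficient of a Schwartz potential. Finitely many eigenvalues and their positive norming constants may be prescribed freely. The coefficient $T^*$ depends only on $|R^*|$ and the eigenvalues. We may therefore prescribe $h=R^*/T^*$ instead, with $|T^*|^{-2}=1+|h|^2$.

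We give $m^*$ the single eigenvalue $E_0=c-\kappa^2$, with norming constant $\gamma$, or no eigenvalue if $\kappa=0$. Put $\varrho=|\operatorname{Res}_{i\kappa}T^*|$. The reflection $x\mapsto-x$ acts on the data by

$$h\mapsto-\bar h,\qquad\gamma\mapsto\varrho^2/\gamma. \tag{20}$$

Let $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ be odd, with $0\le\chi<\arcsin|R|$ on the positive part of its support. Such functions can be chosen to increase to $\arcsin|R|$ on $k>0$. In both constructions below, $|R^*|=|\sin\chi|$.

**Nearly extremal potentials for KdV.** Take $h=i\tan\chi$ and $\gamma=\varrho$. By (20), $m^*$ is even, so $f_+=f_-=:f$ at $x=0$. Then (8) gives, for $k>0$,

$$G=\frac{iT^*f^2}{2k}=\frac{i|f|^2}{2k(1-h)},$$

so $\alpha=\chi(k)$.

Below $c$, the poles of $G=-1/(2w_+)$ correspond to even eigenfunctions and its zeros to odd ones. The only eigenfunction is the ground state. So $G<0$ and $\alpha=\pi/2$ on $(E_0,c)$. By (16), $\hat m^*\to\Theta_M$ as $\chi$ increases to $\arcsin|R|$.

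**Nearly extremal potentials for mKdV.** With $b=\sqrt c$ and $\zeta=\sqrt{c+k^2}$, take

$$h=i\,\frac{b-ik}{\zeta}\tan\chi,\qquad\gamma=\varrho\sqrt{\frac{b+\kappa}{b-\kappa}}.$$

Write $m^*=(u^*)^2-u^*_x$. By (14) and (20), $(u^*)^2+u^*_x=m^*(-x)$. Uniqueness of the Miura preimage shows that $u^*$ is even.

Also $f_-(x)=\tilde f_+(-x)$. Using $(\partial_x-u^*)(\partial_x+u^*)f_+=-\zeta^2f_+$, we find at $x=0$

$$f_-=\frac{\zeta D_+}{b+ik}\,f_+,\qquad D_-=-\frac1{D_+},\qquad g=\frac{D_+-1}{D_++1}.$$

Since $D_+(-\bar\zeta)=-\overline{D_+(\zeta)}$, the function $\beta$ is even.

For $\zeta>b$, relation (8) becomes $|D_+-i\tan\chi|=\sec\chi$. This circle passes through $\pm1$, and $\arg g=\pi/2-\chi$ on its upper arc. So $\beta=-\chi(k)$.

On $(0,b)$, the zeros and poles of $g$ are the points where $D_+=\pm1$, that is, where $w_++w_-=0$. This happens only at the ground state $\zeta=\zeta_0$, if there is one. There $g$ changes sign, because real zeros and poles of a Herglotz function are simple. Thus $\beta=\beta_*$ on $(-b,b)$. By (18), $\hat u^*\to\Theta_U$ as $\chi$ increases to $\arcsin|R|$.

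**The orbit approaches $m^*$ uniformly on $x\ge0$.** Let

$$\Omega(s)=\frac1{2\pi}\int Re^{iks}dk+\sum_j\gamma_je^{-\kappa_js}.$$

Put $\Omega_{(x)}=\Omega(2x+\cdot)$, and let $H[\Omega]$ be the operator on $L^2(0,\infty)$ with kernel $\Omega(s+s')$. The Marchenko equation [13] gives

$$q(x)=2\frac d{dx}\Big[\Omega(2x)-\big\langle\Omega_{(x)},(I+H[\Omega_{(x)}])^{-1}\Omega_{(x)}\big\rangle\Big]. \tag{21}$$

The inverse exists for every $x$. It is bounded uniformly on $x\ge0$, since $H[\Omega_{(x)}]$ is norm continuous and tends to $0$. Consider the norm

$$\|\Omega\|_*=\sum_{j=0}^1\Big(\|\partial^j\Omega\|_{L^\infty(0,\infty)}+\|\partial^j\Omega\|_{L^2(0,\infty)}+\|H[\partial^j\Omega]\|\Big).$$

It satisfies $\|\Omega_{(x)}\|_*\le\|\Omega\|_*$ for $x\ge0$. By (21), convergence to the kernel $\Omega^*$ of $q^*$ in this norm implies uniform convergence to $q^*$ on $x\ge0$. Moreover, a change $\delta R$ in the reflection coefficient changes $\Omega$ in this norm by at most

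$$C\sup_k\,(1+|k|)^3|\delta R(k)|. \tag{22}$$

By construction, $R^*=aR$ with $a\in C_c^\infty(\mathbb R\setminus\{0\})$, $a(-k)=\overline{a(k)}$ and $\max|a|<1$. For $N>0$ put

$$R_N=R\,\frac{a+e^{iNk}}{1+\bar ae^{iNk}}=R^*+\sum_{j\ge1}R\,(1-|a|^2)(-\bar a)^{j-1}e^{ijNk}.$$

The $j$th term of the sum contributes to $\Omega$ a fixed Schwartz function evaluated at $s+jN$. Its norm tends to $0$ as $N\to\infty$, and is at most $C(\max|a|)^{j-1}$ by (22). Hence the contribution of the whole sum tends to $0$.

The fraction multiplying $R$ has modulus one. It is conjugated by $k\mapsto-k$ and equals $e^{iNk}$ near $0$. So it has the form $e^{2ik\phi(k^2)}$, with $\phi$ real and continuous on $[0,\infty)$.

Extend $\phi$ continuously to $\mathbb R$ so that $\gamma_je^{-2\kappa_j\phi(-\kappa_j^2)}$ equals $\gamma$ for the ground state and $1/N$ for the other eigenvalues. The resulting kernels $\Omega_N$ tend to $\Omega^*$. By the Weierstrass theorem, $\phi$ is a locally uniform limit of real polynomials $P$. By (9), (22) and the rapid decay of $R$, each $\Omega_N$ is then a limit of kernels from the orbit. This proves the claim.

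Both $\hat m$ and $\hat u=-w_+(0)$ are continuous under uniform convergence on $x\ge0$. For $\hat u$ this holds because $0$ lies below the spectrum. Both bounds are therefore exact in the line case.

### 5.3. The thresholds

Combining Sections 4, 5.1 and 5.2 with Theorem 3.1 gives the main result.

**Theorem 5.1.** *For every $m\in\mathcal X$, the infimum of the values taken along its orbit is $\Theta_M$. For every $u\in\mathcal X$ with $\langle u\rangle>0$, the corresponding infimum is $\Theta_U$.*

*Consequently, take a positive datum in $\mathcal X$ for the RKdV or RmKdV hierarchy, and let $\Theta$ be $\Theta_M$ or $\Theta_U$, respectively.*

1. *If $\Theta>0$, every flow is global and bounded below by $\Theta$. No larger constant has this property.*
2. *If $\Theta<0$, some flow blows up at a finite positive time.*
3. *If $\Theta=0$, the flows have no common positive lower bound.*

Since $d\zeta\le d\lambda/(2\sqrt{E_0})$ in (3), the thresholds satisfy

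$$\Theta_U\ge\frac{E_0+\Theta_M}{2\sqrt{E_0}}. \tag{23}$$

The Jacobian of (2) is $U+\sigma U_z=m/u$, so we also obtain the following.

**Corollary 5.1.1.** *Let $U_0\in\mathcal X$ be positive.*

1. *If $\Theta_M>0$, then for every flow and both signs, (2) is a diffeomorphism of the plane. It maps the global solution $U$ to a global solution $M$.*
2. *If $U_0+\sigma U_0'>0$ and $\Theta_M<0<\Theta_U$, all RmKdV flows are global. For some flow, however, the Jacobian of (2) takes both signs at a finite time, and the image $M$ blows up.*

**Example.** Take the data corresponding to $m=c+A\operatorname{sech}^2x$, with $c,A>0$. There are no eigenvalues, and the classical formula for this barrier is

$$|R|^2=\frac{C^2}{C^2+\sinh^2\pi k},\qquad C=\cos\Big(\frac\pi2\sqrt{1-4A}\Big)\neq0.$$

Since $m$ is even, $w_+=w_-$ and (15) is an equality. So $|\alpha|=\theta>0$, and $\alpha$ has constant sign by continuity. Formula (16) gives $\frac2\pi\int\theta\,d\lambda=A$, that is,

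$$\Theta_M=c-A.$$

All RKdV flows are global for $A<c$, and some flow blows up for $A>c$. By (23), the second case of the corollary occurs for $c<A<2c$. For fixed $A$ and small $c$, (12) gives $\Theta_U<0$ as well.

## 6. Blow-up for the third-order equations

Theorem 5.1 gives global existence for (1) when $\Theta>0$. We show that this threshold cannot be improved by restricting to the third-order flow.

### 6.1. Periodic data

We use the Birkhoff coordinates of Kappeler and Pöschel [12]. They identify the smooth potentials of given period and mean homeomorphically with the rapidly decreasing complex sequences $(\xi_n)$. The isospectral sets are the tori $|\xi_n|=\text{const}$. KdV rotates $\xi_n$ with a frequency $\omega_n$ that is analytic in the actions $I_j=|\xi_j|^2/2$. At $I=0$, the matrix $\partial\omega_n/\partial I_j$ is a nonzero multiple of the identity.

No nontrivial integer combination of $\omega_1,\dots,\omega_N$ can therefore vanish identically in $I_1,\dots,I_N$. So the finite-gap potentials with rationally independent frequencies are dense. For them, both half-trajectories of KdV are dense in the torus.

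Let $m$ be positive with $\Theta_M<0$. By Section 5.1, some rotation $\xi_n\mapsto e^{i\varphi_n}\xi_n$ turns $m$ into a potential that is negative somewhere. The same rotation does this for every sufficiently close $m'$ with the same mean. Choose $m'$ positive and finite-gap, with independent frequencies. Its KdV solution then takes negative values in both time directions, and this is an open condition on the datum. The same proof applies to $u$, because the Miura map of Section 3 is a homeomorphism.

### 6.2. Asymptotically constant data

Let $\Theta^{\rm sol}$ be the value of (12) with the integral omitted, so that

$$\Theta_M^{\rm sol}=c-2\kappa^2,\qquad\Theta_U^{\rm sol}=2\sqrt{c-\kappa^2}-\sqrt c.$$

After a Galilean translation, $q=m-c$ solves KdV. We use two results of [18] for $t\to+\infty$. On $x>\varepsilon t$, $q$ approaches a sum of solitons $-2\kappa_j^2\operatorname{sech}^2(\kappa_jx-4\kappa_j^3t-x_j)$. For $k=\sqrt{-x/(12t)}$ in a compact subset of $(0,\infty)$,

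$$q=\sqrt{\frac{4\nu k}{3t}}\,\sin\big(16tk^3-\nu\log(192tk^3)+\varphi(k)\big)+o(t^{-1/2}),$$

where $\nu=-\frac1{2\pi}\log(1-|R(k)|^2)$ and $\varphi$ is independent of $t$.

Since $|dx|=24tk\,dk$, the integral of $q^2$ over $k_1<k<k_2$ tends to $16\int_{k_1}^{k_2}\nu k^2dk$. Each soliton contributes $16\kappa_j^3/3$. These contributions exhaust the Zakharov–Faddeev identity [19]

$$\int q^2dx=\frac{16}3\sum_j\kappa_j^3+16\int_0^\infty\nu k^2\,dk.$$

Thus, outside the region $k_1<k<k_2$ and large windows around the solitons, the $L^2$ norm of $q$ is eventually as small as we wish. The conservation laws bound $q_x$ uniformly. Hence $q$ minus the sum of solitons tends to $0$ uniformly on $\mathbb R$, and $\inf_xm\to\Theta_M^{\rm sol}$.

Every sequence of translates of $m(\cdot,t)$, with $t\to\infty$, therefore has a subsequence converging locally uniformly to $c$ or to a single soliton. The value $w_+(0)$ converges along it, since the potentials are uniformly bounded and their spectra lie in $[E_0,\infty)$. The orbit of a single soliton consists of its translates. By Theorem 5.1, its Miura preimage has infimum $2\sqrt{c-\kappa_j^2}-\sqrt c$. Hence $\inf_xu\to\Theta_U^{\rm sol}$. The symmetry $(x,t)\mapsto(-x,-t)$ gives the same limits as $t\to-\infty$.

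If $\Theta^{\rm sol}<0$, positivity is thus lost in both time directions. If $\Theta<0<\Theta^{\rm sol}$, take an element of the orbit that is negative somewhere. Evolve it backwards by the third-order flow until it is positive, and use the result as the datum. We have proved the following.

**Theorem 6.1.** *Consider either equation (1), with its threshold $\Theta$. Every positive datum in $\mathcal X$ with $\Theta>0$ gives a global solution. Moreover:*

1. *Among the positive periodic data with $\Theta<0$, an open dense set blows up in both time directions. The topology is the $C^\infty$ topology of $m$, respectively $u$, with fixed period.*
2. *In the line case, every positive datum with $\Theta^{\rm sol}<0$ blows up in both time directions.*
3. *In the line case, if $\Theta<0<\Theta^{\rm sol}$, some positive datum with the same spectrum and the same $|R|$ blows up at a finite positive time.*

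## 7. Conclusions

The Miura-reciprocal transformation of [1] extends to the complete hierarchies, and for each sign it reaches every positive solution of RKdV exactly once (Theorem 3.1). The invariants (3) give the exact lower bounds of the two hierarchies and separate global existence from blow-up (Theorem 5.1). They differ, so the transformation can break down while the RmKdV solution remains smooth for all time (Corollary 5.1.1).

For the third-order equations, the thresholds are sharp in the sense of Theorem 6.1. That theorem does not decide every individual datum with $\Theta\le0$. In particular, resonant periodic data and the borderline cases $\Theta=0$ and $\Theta^{\rm sol}=0$ are not settled here.

## References

1. P. Albares, P. G. Estévez, Miura-reciprocal transformation and symmetries for the spectral problems of KdV and mKdV, *Mathematics* 9 (2021) 926.
2. C. Rogers, W. F. Shadwick, *Bäcklund Transformations and Their Applications*, Academic Press, 1982.
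3. A. Fujimoto, Y. Watanabe, Polynomial evolution equations of not normal type admitting nontrivial symmetries, *Phys. Lett. A* 136 (1989) 294.
4. S. Yu. Sakovich, Fujimoto–Watanabe equations and differential substitutions, *J. Phys. A* 24 (1991) L519.
5. P. Lorenzoni, S. Shadrin, R. Vitolo, Miura-reciprocal transformations and localizable Poisson pencils, *Nonlinearity* 37 (2024) 025001.
6. H. P. McKean, E. Trubowitz, Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points, *Comm. Pure Appl. Math.* 29 (1976) 143.
7. F. Gesztesy, B. Simon, The xi function, *Acta Math.* 176 (1996) 49.
8. F. Gesztesy, H. Holden, B. Simon, Absolute summability of the trace relation for certain Schrödinger operators, *Comm. Math. Phys.* 168 (1995) 137.
9. C. Remling, Generalized reflection coefficients, *Comm. Math. Phys.* 337 (2015) 1011.
10. M. Bertola, A. Tovbis, Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schrödinger equation, arXiv:1601.00875.
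11. O. C. Wright, Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg–de Vries equation, arXiv:2607.01348.
12. T. Kappeler, J. Pöschel, *KdV & KAM*, Springer, 2003.
13. V. A. Marchenko, *Sturm–Liouville Operators and Applications*, Birkhäuser, 1986.
14. P. Deift, E. Trubowitz, Inverse scattering on the line, *Comm. Pure Appl. Math.* 32 (1979) 121.
15. J.-C. Saut, Quelques généralisations de l'équation de Korteweg–de Vries, II, *J. Differential Equations* 33 (1979) 320.
16. F. Gesztesy, W. Schweiger, B. Simon, Commutation methods applied to the mKdV-equation, *Trans. Amer. Math. Soc.* 324 (1991) 465.
17. S. Clark, F. Gesztesy, Weyl–Titchmarsh M-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators, *Trans. Amer. Math. Soc.* 354 (2002) 3475.
18. K. Grunert, G. Teschl, Long-time asymptotics for the Korteweg–de Vries equation via nonlinear steepest descent, *Math. Phys. Anal. Geom.* 12 (2009) 287.
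19. V. E. Zakharov, L. D. Faddeev, Korteweg–de Vries equation: a completely integrable Hamiltonian system, *Funct. Anal. Appl.* 5 (1971) 280.
20. F. Gesztesy, H. Holden, *Soliton Equations and Their Algebro-Geometric Solutions*, Vol. I, Cambridge University Press, 2003.
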